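\documentclass[12pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\hh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Graph}{graph}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
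\DeclareMathOperator{\Var}{var}

\begin{document}

\title{Exact Hausdorff measure and local times of\\ fractional Wiener--Weierstrass bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schied and Zhang (2026) proved that the graph of a fractional Wiener--Weierstrass bridge with Hurst parameter $H$ and Weierstrass exponent $K$ has Hausdorff dimension $2-(H\wedge K)$. We determine the Hausdorff measure of this graph for all parameter values. For an explicit gauge function, the measure of the graph over any Borel set of times equals the Lebesgue measure of that set times a positive and finite coefficient. For $H\le K$, the gauge has logarithmic corrections and the coefficient is deterministic. For $H>K$, the gauge is the pure power $r^{2-K}$ and the coefficient is random. We also construct jointly continuous local times, compute the Assouad dimension of the graph, and prove the strong local nondeterminism conjectured by Schied and Zhang.
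\end{abstract}

\noindent\textit{Keywords:} Fractional Wiener--Weierstrass bridge; exact Hausdorff measure; local time; local nondeterminism; Assouad dimension.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 60G22, 60G15, 60G17, 60J55, 28A78, 28A80.

\section{Introduction}

Once the Hausdorff dimension of a rough path is known, one asks for a gauge function under which the path has positive and finite measure. For the graph of fractional Brownian motion with Hurst parameter $H$, Xiao \cite{Xiao} showed that $r^{2-H}(\log\log(1/r))^H$ is such a gauge, building on work of Talagrand \cite{Talagrand}. For the zero set, Baraka and Mountford \cite{BM} identified the exact Hausdorff measure with a multiple of the local time.

Less is known about the Weierstrass-type functions
\begin{equation}\label{eq:W}
f(t)=\sum_{n=0}^\infty\alpha^n\phi(b^nt),
\end{equation}
where $\phi$ has period one, $b>1$, and $1/b<\alpha<1$. For the cosine function and integer $b$, Shen \cite{Shen} proved that the graph has dimension $2+\log_b\alpha$. Ren and Shen \cite{RS} extended this to all analytic $\phi$ for which $f$ is not analytic, and Liu \cite{Liu} recently treated all real $b$. These theorems do not decide whether the Hausdorff measure in that dimension is positive. In the related setting of dominated self-affine sets, B\'ar\'any \cite{Barany} showed under a separation condition that positivity is equivalent to a bound on the densities of a whole family of projections. For integer $b$ and prevalent Lipschitz $\phi$, Buczolich, K\"aenm\"aki, and Maga \cite{BKM} proved that the occupation measure of $f$ is absolutely continuous, and they bounded the dimension of all level sets when $-\log_b\alpha<1/2$.

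The fractional Wiener--Weierstrass bridge $Y$, introduced by Schied and Zhang \cite{SZ1}, is the series \eqref{eq:W} with integer $b$, any $\alpha\in(0,1)$, and a fractional Brownian bridge in the role of $\phi$. Its behavior depends on how $H$ compares with $K=\min\{1,-\log_b\alpha\}$. The formula
\begin{equation}\label{eq:dim}
\dim_{\rm H}\Graph(Y)=2-(H\wedge K)\qquad\text{$\Pp$-a.s.}
\end{equation}
was proved in \cite{SZ2} for $K>2H-1$ and in \cite[Theorem 2.6 and Corollary 2.7]{SZ3} for the remaining parameters. The energy method used there gives no lower bound on the measure in the critical dimension. This leaves the following question.

\begin{problem}\label{p1}
Find an exact Hausdorff gauge for the graph of $Y$ in each of the regimes $H<K$, $H=K$, and $H>K$, and identify the resulting measure.
\end{problem}

Theorem~\ref{thm:main} solves Problem~\ref{p1} for all parameters. The answer parallels the results on $b$-adic variation in \cite{SZ1,SZ3}: the measure is linear in time, with a slope that is deterministic for $H\le K$ and random for $H>K$.

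The usual route to such a result is strong local nondeterminism. For $Y$, this property is the subject of the first open question in \cite{SZ2}.

\begin{problem}\label{p2}
Show that $Y$ is strongly locally nondeterministic with exponent $H$ when $H<K$.
\end{problem}

Proposition~\ref{prop:slnd} proves this without any restriction on $H$ and $K$. For $H\ge K$, however, the conditional variances are of smaller order than the variances of the increments, so the usual route does not lead to the correct gauge. Our proofs use the following mechanisms instead.
\begin{itemize}
\item We test the rescaled increments of $Y$ against Cameron--Martin bumps that avoid finite pieces of $b$-adic orbits. Bumps of this kind are used in \cite{BKM} to separate two points. Here they show that the rescaled process spends little time near any subspace of $L^2(\Pp)$ of a given finite dimension, uniformly in the scale and the location.
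\item We combine this estimate with Berman's Fourier approach to local times \cite{Berman}, applied to one dyadic frequency band at a time. This bounds all moments of the rescaled local times. For $H>K$, the bound holds simultaneously at all scales and locations, and ergodicity then identifies the Hausdorff measure.
\item For $H\le K$, we couple the rescalings of $Y$ around a typical time with independent fractional Brownian motions. The coupling gives the exact upper density of the graph. A covering argument modeled on \cite{Talagrand,Xiao} shows that the atypical times carry no measure.
\end{itemize}

The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. The appendix contains the facts on fractional Brownian motion that we need.

\section{Main results}\label{sec:results}

We work in the setting of \cite{SZ3}. Let $W_H$ be a fractional Brownian motion with Hurst parameter $H\in(0,1)$. Let $\kappa:[0,1]\to[0,1]$ be H\"older continuous with exponent $\tau\in(H,1]$ and satisfy $\kappa(0)=0$ and $\kappa(1)=1$. Put $B_H(t)=W_H(t)-\kappa(t)W_H(1)$. For $\alpha\in(0,1)$ and $b\in\{2,3,\dots\}$, the \emph{fractional Wiener--Weierstrass bridge} is
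\[
Y(t)=\sum_{n=0}^\infty\alpha^nB_H(\{b^nt\}),\qquad0\le t\le1,
\]
where $\{x\}$ is the fractional part of $x$. Recall that $K=\min\{1,-\log_b\alpha\}$. For small $r>0$, define
\begin{equation}\label{eq:gauge}
\varphi(r)=\begin{cases}
r^{2-H}(\log\log(1/r))^H&\text{if }H<K,\\
r^{2-H}(\log(1/r))^{-1/2}(\log\log(1/r))^H&\text{if }H=K,\\
r^{2-K}&\text{if }H>K,
\end{cases}
\end{equation}
and let $\varphi(0)=0$. The Hausdorff measure of $F\subset\R^2$ with gauge $\varphi$ is
\[
\cH^\varphi(F)=\lim_{r\downarrow0}\inf\Big\{\sum_i\varphi(\diam U_i):F\subset\bigcup_iU_i,\ \diam U_i\le r\Big\},
\]
where diameters are Euclidean. We write $|A|$ for the Lebesgue measure of $A$.

\begin{theorem}[Exact Hausdorff measure]\label{thm:main}
For all $H$, $\alpha$, and $b$, there is a random variable $\Lambda$ with values in $(0,\infty)$ such that, $\Pp$-a.s.,
\[
\cH^\varphi\big(\{(t,Y(t)):t\in A\}\big)=\Lambda\,|A|\qquad\text{for every Borel set }A\subset[0,1].
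\]
\begin{enumerate}
\item[\rm(i)] If $H<K$, then $\Lambda=\hh_H/\sqrt{1-\alpha^2b^{2H}}$.
\item[\rm(ii)] If $H=K$, then $\Lambda=\hh_H/\sqrt{\log b}$.
\item[\rm(iii)] If $H>K$, then $\Lambda$ is not almost surely constant, and both $\Lambda$ and $1/\Lambda$ have finite moments of all orders.
\end{enumerate}
The constant $\hh_H\in(0,\infty)$ depends only on $H$, and $\hh_{1/2}=\sqrt3/2$.
\end{theorem}

Theorem~\ref{thm:main} implies \eqref{eq:dim}, which is not used in its proof. It also shows that the Hausdorff measure of the graph in the dimension \eqref{eq:dim} is positive if and only if $H\ne K$ and $H>K$, that is, precisely in case (iii); in cases (i) and (ii) one has to compare $\varphi$ with $r^{2-H}$, and this gives measure zero for $H<K$ and a non-$\sigma$-finite measure for $H=K$.\footnote{Thus ``positive'' is meant here as positive and finite.} The constant $\hh_H$ is characterized in Lemma~\ref{lem:const} as a large deviation rate for fractional Brownian local time. We have no closed formula for it when $H\neq1/2$, and we do not know whether the law of $\Lambda$ in (iii) has a density.

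Our second result concerns local times. A \emph{local time} of $Y$ is a family of measures $L(y,\cdot)$ on $[0,1]$ such that $y\mapsto L(y,A)$ is a density for the image under $Y$ of Lebesgue measure on $A$.

\begin{theorem}[Local times]\label{thm:lt}
For all parameters, $Y$ has $\Pp$-a.s.\ a local time for which $(y,t)\mapsto L(y,[0,t])$ is continuous. If $H>K$, there is a random variable $\Xi$ with finite moments of all orders such that, $\Pp$-a.s.,
\begin{equation}\label{eq:lt}
L(y,I)\le\Xi\,|I|^{1-K}\qquad\text{for all $y\in\R$ and all intervals $I\subset[0,1]$.}
\end{equation}
\end{theorem}

The Assouad dimension $\dim_{\rm A}F$ is the infimum of all $s$ for which there is a constant $C$ such that, for $0<r<r'\le1$, the part of $F$ in any ball of radius $r'$ can be covered by $C(r'/r)^s$ balls of radius $r$. It equals $2$ for the Brownian graph \cite{HY}. For the classical Weierstrass function its value appears to be unknown; see \cite{CG,XL}. For $Y$, it jumps at $H=K$.

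\begin{corollary}[Assouad dimension and level sets]\label{cor}
$\Pp$-a.s.,
\[
\dim_{\rm A}\Graph(Y)=\begin{cases}2&\text{if }H\le K,\\2-K&\text{if }H>K.\end{cases}
\]
If $H>K$, then $\Pp$-a.s.\ every level set $Y^{-1}(y)$ has finite $(1-K)$-dimensional Hausdorff measure, and this measure is positive whenever $L(y,[0,1])>0$.
\end{corollary}

Finally, we solve Problem~\ref{p2}. Since $Y(0)=Y(1)=0$, the endpoints must be counted among the conditioning times.

\begin{proposition}[Strong local nondeterminism]\label{prop:slnd}
For all parameters, there is $c>0$ such that, for $t\in(0,1)$ and $0<r\le t\wedge(1-t)$,
\[
\Var\big(Y(t)\,\big|\,Y(s):s\in[0,1],\ |s-t|\ge r\big)\ge c\,r^{2H}.
\]
\end{proposition}

The order $r^{2H}$ is sharp in every regime. Indeed, if $\{bt\}\neq t$ and $r$ is small, then \eqref{eq:func} below shows that $Y(t)$ differs from a combination of the conditioning variables by $B_H(t)-B_H(t+r)$.

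\section{Proofs}\label{sec:proofs}

We abbreviate $W=W_H$, $B=B_H$, and $R=H\wedge K$. We take $W$ to be two-sided and extend $B$ to $\R$ with period one. Then $Y$ has period one as well, and
\begin{equation}\label{eq:func}
Y(t)=B(t)+\alpha Y(bt),\qquad t\in\R.
\end{equation}
The regimes $H<K$, $H=K$, and $H>K$ correspond to $\alpha b^H<1$, $\alpha b^H=1$, and $\alpha b^H>1$. In the last two, $\alpha=b^{-K}>1/b$. For $m\in\{0,1,\dots\}$, let
\[
\sigma_m=\Big(\sum_{j=0}^m\alpha^{2j}b^{2(j-m)H}\Big)^{1/2}\quad\text{if }H\le K,\qquad\sigma_m=\alpha^m\quad\text{if }H>K.
\]
Then $\sigma_0=1$ and $\sigma_m\ge b^{-mR}$. For $t\in\R$ and $u\in[-1,1]$, we put $z_i(u)=b^i(t+b^{-m}u)$ and define the rescaled process
\begin{equation}\label{eq:X}
X_{m,t}(u)=\frac{Y(t+b^{-m}u)-Y(t)}{\sigma_m}=\sum_{i=0}^\infty\frac{\alpha^i}{\sigma_m}\big(B(z_i(u))-B(z_i(0))\big).
\end{equation}

We write $\|\cdot\|_p$, $p<\infty$, for the norm of $L^p(\Pp)$, and $\|\cdot\|_\infty$ for the supremum norm on $[-1,1]$. Constants $C,c>0$ may depend on $H,\alpha,b,\kappa$ and on their subscripts, but never on $m$ or $t$.

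Fix a smooth function $\psi:\R\to[0,1]$ with support in $(-1,1)$ and $\psi(0)=1$. For $x\in\R$ and $0<r\le1/2$, consider the periodic bump
\[
g_{x,r}(z)=\sum_{i\in\Z}\psi\Big(\frac{z-x-i}r\Big).
\]
Lemma~\ref{lem:bump} provides centered random variables $\xi_{x,r}$ such that
\begin{align}
\E[\xi_{x,r}B(z)]&=g_{x,r}(z)-g_{x,r}(0)&&\text{for }z\in\R,\label{eq:b1}\\
|\E[\xi_{x,r}\xi_{x',r'}]|&\le C(rr')^{-H}\,r/r'&&\text{for }r\le r'.\label{eq:b2}
\end{align}

\subsection{Proof of Proposition~\ref{prop:slnd}}

Let $f=g_{t,r}$. Then $f(0)=0$ and $f(bz)=\sum_{i=0}^{b-1}g_{(t+i)/b,\,r/b}(z)$. Put
\[
\xi=\xi_{t,r}-\alpha\sum_{i=0}^{b-1}\xi_{(t+i)/b,\,r/b}.
\]
By \eqref{eq:b1}, $\E[\xi B(z)]=f(z)-\alpha f(bz)$. The series for $\E[\xi Y(s)]$ therefore telescopes to $f(s)$. So $\E[\xi Y(t)]=1$, while $\xi$ is orthogonal to all the conditioning variables. By the Cauchy--Schwarz inequality and \eqref{eq:b2}, the conditional variance is at least $\|\xi\|_2^{-2}\ge cr^{2H}$.\qed

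\subsection{Proof of Theorem~\ref{thm:lt}}

\subsubsection{Nondeterminism at isolated points}

The next lemma replaces strong local nondeterminism. It holds at the correct scale $\sigma_m$, at the price of excluding a small set of configurations.

\begin{lemma}\label{lem:iso}
Let $n\ge2$, $\rho\in(0,1/2]$, and $X=X_{m,t}$. There is a Borel set $E\subset[-1,1]^2$ with the following properties.
\begin{enumerate}
\item[\rm(a)] For every $u$, we have $|\{v:(v,u)\in E\}|\le C_n\rho\log(1/\rho)$.
\item[\rm(b)] Given $u_1,\dots,u_n\in[-1,1]$, call an index $l$ \emph{isolated} if $(u_l,u_{l'})\notin E$ for all $l'\ne l$. If $l$ is isolated and $\max_{l'}|a_{l'}|\le4|a_l|$, then
\[
\Big\|\sum_{l'=1}^na_{l'}X(u_{l'})\Big\|_2\ge c\rho^H|a_l|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cJ=\{0\}$ if $H<K$, $\cJ=\{0,\dots,m\}$ if $H=K$, and $\cJ=\{m\}$ if $H>K$. Put $r_j=b^{j-m}\rho$. In all three cases,
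\begin{equation}\label{eq:J}
\sigma_m\alpha^{-j}r_j^{-H}\le C\rho^{-H}(\#\cJ)^{1/2},\qquad j\in\cJ.
\end{equation}
Choose a positive integer $q\le C_n\log(1/\rho)$ such that
\begin{equation}\label{eq:q}
\frac{\alpha^q}{1-\alpha}\le\frac1{16n}\qquad\text{and, if }H\ge K,\qquad\frac{\|\psi'\|_\infty}{\rho}\,\frac{(\alpha b)^{-q}}{\alpha b-1}\le\frac1{16n}.
\end{equation}
For $j\in\cJ$, let $E_j$ be the set of all $(v,u)$ such that $\dist(z_j(v)-z,\Z)<r_j$ for at least one of the following points $z$, where $i\ge0$:
\[
z_i(0)\ \text{ or }\ z_i(u)\quad\text{with }|i-j|\le q,\qquad\qquad z_i(v)\quad\text{with }0<|i-j|\le q.
\]
For fixed $u$, each of these conditions has the form $\dist(x+\lambda v,\Z)<r_j$ with $|\lambda|\ge b^{j-m}/2$. It therefore holds on a set of $v\in[-1,1]$ of measure at most $2r_j(2|\lambda|+1)/|\lambda|\le8\rho$. Hence $|\{v:(v,u)\in E_j\}|\le24(2q+1)\rho$. Let $E$ consist of the pairs that belong to $E_j$ for at least $\#\cJ/(2n)$ indices $j\in\cJ$. Then (a) follows from Markov's inequality.

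Now let $l$ be isolated, and let $\cJ'$ be the set of all $j\in\cJ$ such that $(u_l,u_{l'})\notin E_j$ for every $l'\ne l$. Then $\#\cJ'\ge\#\cJ/2$. For $j\in\cJ'$, let $g_j$ and $\xi_j$ be the bump and the random variable with center $z_j(u_l)$ and radius $r_j$. By \eqref{eq:X} and \eqref{eq:b1},
\[
\sigma_m\alpha^{-j}\,\E[\xi_jX(u_{l'})]=\sum_{i\ge0}\alpha^{i-j}\big(g_j(z_i(u_{l'}))-g_j(z_i(0))\big).
\]
By the definition of $\cJ'$, the terms with $|i-j|\le q$ add up to $1$ if $l'=l$ and to $0$ otherwise. A term with $i>j+q$ is at most $\alpha^{i-j}$ in absolute value. Terms with $i<j-q$ occur only if $H\ge K$, and they are bounded by
\[
\alpha^{i-j}\|\psi'\|_\infty r_j^{-1}b^{i-m}=\|\psi'\|_\infty\rho^{-1}(\alpha b)^{i-j}.
\]
By \eqref{eq:q}, the random variable $\xi=(\#\cJ')^{-1}\sum_{j\in\cJ'}\sigma_m\alpha^{-j}\xi_j$ thus satisfies
\[
\big|\E[\xi X(u_{l'})]-\mathbf 1_{\{l'=l\}}\big|\le\frac1{8n},\qquad l'=1,\dots,n.
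\]
It follows that $|\E[\xi\sum_{l'}a_{l'}X(u_{l'})]|\ge|a_l|/2$. On the other hand, \eqref{eq:b2} and \eqref{eq:J} give
\[
\|\xi\|_2^2\le C\rho^{-2H}\frac{\#\cJ}{(\#\cJ')^2}\sum_{j,j'\in\cJ'}b^{-|j-j'|}\le C\rho^{-2H}.
\]
The Cauchy--Schwarz inequality now yields (b).
\end{proof}

For $\mathbf u\in[-1,1]^n$, let $\Sigma(\mathbf u)$ be the covariance matrix of $(X_{m,t}(u_1),\dots,X_{m,t}(u_n))$.

\begin{lemma}\label{lem:det}
For $n\ge2$ and $1<s<1/H$, we have $\int_{[-1,1]^n}(\det\Sigma(\mathbf u))^{-s/2}\dd\mathbf u\le C_{n,s}$.
\end{lemma}

\begin{proof}
Put $X=X_{m,t}$ and fix $\gamma\in(H,1/s)$. Let $V\subset L^2(\Pp)$ be a subspace of dimension less than $n$, let $\eps>0$, and let $A=\{u:\dist(X(u),V)\le\eps\}$. We claim that
\begin{equation}\label{eq:escape}
|A|\le C_{n,\gamma}\,\eps^{1/\gamma}.
\end{equation}
We may assume that $|A|>0$. Apply Lemma~\ref{lem:iso} with $\rho=c_{n,\gamma}|A|^{\gamma/H}$. Since $\gamma>H$, we can choose $c_{n,\gamma}$ so small that $\rho\le1/2$ and $n^2C_n\rho\log(1/\rho)<|A|$. If $u_1,\dots,u_n$ are drawn independently and uniformly from $A$, then by (a) all indices are isolated with positive probability. Fix such points. Since $\dim V<n$, there is $a\ne0$ for which $\sum_la_lX(u_l)$ is orthogonal to $V$. We apply (b) to an index that maximizes $|a_l|$ and get
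\[
c\rho^H\max_l|a_l|\le\Big\|\sum_la_lX(u_l)\Big\|_2\le n\eps\max_l|a_l|.
\]
This proves \eqref{eq:escape}. As $s<1/\gamma$, we conclude that $\int_{-1}^1\dist(X(u),V)^{-s}\dd u\le C_{n,s}$, uniformly in $V$. Finally,
\[
(\det\Sigma(\mathbf u))^{1/2}=\prod_{l=1}^n\dist\big(X(u_l),\operatorname{span}\{X(u_1),\dots,X(u_{l-1})\}\big),
\]
and it remains to integrate over $u_n,u_{n-1},\dots,u_1$, in this order.
\end{proof}

\subsubsection{Uniform moment bounds}

Fix $s\in(1,1/H)$ and put $\delta=(1-1/s)/10$. Let $\chi$ be an even Schwartz function whose Fourier transform takes values in $[0,1]$, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$. For $f\in C[-1,1]$, $y\in\R$, and an interval $J\subset[-1,1]$, define
\[
\ell^k_f(y,J)=\int_J2^k\chi\big(2^k(f(u)-y)\big)\dd u,\qquad\Delta^k_f=\ell^k_f-\ell^{k-1}_f.
\]
Both quantities are Lipschitz continuous, with constant $C4^k$, in $y$, in the endpoints of $J$, and in $f$. Put
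\[
S_k(f)=\sup_{y,J}\frac{|\Delta_f^k(y,J)|}{1+|y|},\qquad M(f)=1+\sup_{k\ge1}2^{\delta k}S_k(f).
\]

If $M(f)<\infty$, then $\ell^k_f$ converges locally uniformly to a continuous limit $\ell_f$, and
\begin{equation}\label{eq:ell}
|\ell_f-\ell_f^k|(y,J)\le CM(f)(1+|y|)2^{-\delta k},\qquad|\ell_f(y,J)|\le CM(f)(1+|y|).
\end{equation}
The function $\ell^k_f(\cdot,J)$ is the convolution of the occupation measure of $f|_J$ with an approximate identity. Hence $\ell_f(\cdot,J)$ is the continuous density of that measure. In particular, $\ell_f$ is nonnegative and additive in $J$, so it defines a jointly continuous local time of $f$. If $M(g)<\infty$ as well and $|y|,|y'|\le1$, then
\begin{equation}\label{eq:stab}
|\ell_f(y,J)-\ell_g(y',J)|\le C\big(M(f)+M(g)\big)\big(\|f-g\|_\infty+|y-y'|\big)^{\delta/3}.
\end{equation}
To see this, put $\eps=\|f-g\|_\infty+|y-y'|$. For $\eps\le1$, use \eqref{eq:ell} and the Lipschitz bound for $\ell^k$, with $8^{-k}$ comparable to $\eps$. For $\eps>1$, use the second bound in \eqref{eq:ell}.

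In the regime $H>K$, we fix $\beta\in(K,H)$ and denote by $[B]$ the $\beta$-H\"older constant of $B$. It has finite moments of all orders by Kolmogorov's theorem. Summing the series for $Y$ and using \eqref{eq:func}, we obtain
\begin{equation}\label{eq:hol}
|Y(t)-Y(t')|\le C[B]\,|t-t'|^K,\qquad\|X_{m,t}-X_{m-1,bt}\|_\infty\le[B]\,b^{-(\beta-K)m}.
\end{equation}

\begin{proposition}\label{prop:M}
For every $p<\infty$, we have $\sup_{m,t}\|M(X_{m,t})\|_p<\infty$. If $H>K$, then even $M^*:=\sup_{m,t}M(X_{m,t})$ belongs to $L^p(\Pp)$.
\end{proposition}

\begin{proof}
Let $X=X_{m,t}$, let $n$ be even, and let $k\ge1$. The kernel of $\Delta^k$ has a Fourier transform that is bounded by $1$ and supported in $Q_k=\{a:2^{k-1}\le|a|\le2^{k+1}\}$. Therefore
\[
\E[\Delta^k_X(y,J)^n]\le\int_{[-1,1]^n}F(\mathbf u)\dd\mathbf u,\qquad F(\mathbf u):=\int_{Q_k^n}\exp\Big(-\frac12\Big\|\sum_la_lX(u_l)\Big\|_2^2\Big)\dd a.
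\]
We apply Lemma~\ref{lem:iso} with $\rho=2^{-k}$. Let $\mathcal N$ be the set of those $\mathbf u$ that have no isolated index. On $Q_k^n$, all the $|a_l|$ agree up to a factor of $4$. Hence (b) gives
\[
F(\mathbf u)\le C_n2^{kn}\exp(-c4^{k(1-H)}),\qquad\mathbf u\notin\mathcal N.
\]

If $\mathbf u\in\mathcal N$, there is a map $\pi$ of $\{1,\dots,n\}$ into itself, without fixed points, such that $(u_l,u_{\pi(l)})\in E$ for all $l$. For every such map there is a set $T$ of at least $n/4$ indices with $\pi(T)\cap T=\emptyset$. Indeed, if $T_0$ is a uniformly random set of indices, then $\{l\in T_0:\pi(l)\notin T_0\}$ has expected size $n/4$. Integrating first over the variables $u_l$ with $l\in T$ and using (a), we find that
\[
|\mathcal N|\le C_n(k2^{-k})^{n/4}\le C_n2^{-kn/5}.
\]
Since $F\le(2\pi)^{n/2}(\det\Sigma)^{-1/2}$, H\"older's inequality and Lemma~\ref{lem:det} bound the integral of $F$ over $\mathcal N$ by $C_n|\mathcal N|^{1-1/s}$. Altogether,
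\begin{equation}\label{eq:band}
\|\Delta^k_X(y,J)\|_n\le C_n2^{-2\delta k},
\end{equation}
with an exponent that does not depend on $n$.

Restricting $y$ and the endpoints of $J$ to the grid $8^{-k}\Z$ changes $\Delta^k_X$ by at most $C2^{-k}$. The sum of $(1+|y|)^{-n}$ over all such pairs $(y,J)$ is at most $C2^{9k}$. Hence \eqref{eq:band} gives
\begin{equation}\label{eq:Sk}
\|S_k(X)\|_n\le C_n2^{(9/n-2\delta)k}+C2^{-k}.
\end{equation}
For $n>9/\delta$, the series $\sum_k2^{\delta k}\|S_k(X)\|_n$ is thus bounded uniformly in $m$ and $t$. This proves the first assertion.

Now let $H>K$, and let $m_k$ be the least integer with $b^{-(\beta-K)m_k}\le8^{-k}$. By the second bound in \eqref{eq:hol}, each $X_{m,t}$ is within $C[B]8^{-k}$ of some $X_{m',t'}$ with $m'\le m_k$ and $t'\in[0,1]$. By the first bound, we may also take $t'$ from a grid of mesh $b^{-m_k}8^{-k/K}$. This leaves at most $2^{C_0k}$ pairs $(m',t')$, where $C_0$ does not depend on $n$. So \eqref{eq:Sk} implies
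\[
\Big\|\sup_{m,t}S_k(X_{m,t})\Big\|_n\le C_n2^{((C_0+9)/n-2\delta)k}+C_n2^{(C_0/n-1)k}.
\]
For large $n$, we can again multiply by $2^{\delta k}$ and sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lt}]
On $[0,1]$ we have $Y=X_{0,0}$, so the first assertion follows from Proposition~\ref{prop:M}. Let $H>K$, and let $I$ be a closed interval with $b^{-m-1}<|I|\le b^{-m}$. If $y\notin Y(I)$, then $L(y,I)=0$. Otherwise $y=Y(t)$ for some $t\in I$. A change of variables and \eqref{eq:ell} then give
\[
L(y,I)=b^{-m}\sigma_m^{-1}\,\ell_{X_{m,t}}\big(0,b^m(I-t)\big)\le CM^*|I|^{1-K}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Reduction to upper densities}

Let $\nu(A)=\cH^\varphi(\{(t,Y(t)):t\in A\})$, which defines a Borel measure on $[0,1]$. Let $\mu$ be the image of Lebesgue measure on $[0,1]$ under $t\mapsto(t,Y(t))$. The upper convex density of $\mu$ at $(t,Y(t))$ is
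\[
D(t)=\lim_{r\downarrow0}\sup\Big\{\frac{\mu(U)}{\varphi(\diam U)}:U\ni(t,Y(t))\text{ compact and convex},\ 0<\diam U\le r\Big\}.
\]
The gauge $\varphi$ is continuous, increasing near $0$, and doubling, and passing to the closed convex hull does not change the diameter of a set. The classical density theorems \cite[2.10.17 and 2.10.18]{Federer} therefore state that, for Borel sets $A$ and $\theta>0$,
\begin{equation}\label{eq:fed}
D<\theta\text{ on }A\ \Longrightarrow\ |A|\le\theta\nu(A),\qquad\quad D>\theta\text{ on }A\ \Longrightarrow\ |A|\ge\theta\nu(A).
\end{equation}
Suppose that a sample path has the following two properties.
\begin{enumerate}
\item[(A)] There is $C'<\infty$ such that $\nu(I)\le C'|I|$ for all $b$-adic intervals $I$.
\item[(B)] There is $D_0<\infty$ such that $D(t)=D_0$ for almost every $t$.
\end{enumerate}
By (A), $\nu$ is finite and vanishes on Lebesgue null sets. Then \eqref{eq:fed} shows that $D_0>0$ and that $\nu(A)=|A|/D_0$ for all Borel sets $A$. So we have to prove (A) and (B) and to identify $\Lambda=1/D_0$.

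Put $\eps_m=b^{-m}/\sigma_m\le b^{-m(1-R)}$ and
\[
(\eta_m,\fa)=\begin{cases}
\big((\log m)^H,\ (1-\alpha^2b^{2H})^{-1/2}\big)&\text{if }H<K,\\
\big((\log m)^H,\ (\log b)^{-1/2}\big)&\text{if }H=K,\\
(1,1)&\text{if }H>K.
\end{cases}
\]
By \eqref{eq:gauge} and the definition of $\sigma_m$, we have, uniformly in $\varrho\in[1/b,2]$,
\begin{equation}\label{eq:phi}
\varphi(\varrho b^{-m})=(\fa+o(1))\,\varrho^{2-R}\,b^{-m}\eps_m\eta_m\qquad\text{as }m\uparrow\infty.
\end{equation}
We call $\sum_i\varphi(\diam U_i)$ the \emph{cost} of a cover $(U_i)$. The graph over a $b$-adic interval $I$ of length $b^{-m}$ can be covered by $b^m\osc_IY+1$ squares of side $b^{-m}$. For large $m$, the cost of this cover is at most
\begin{equation}\label{eq:cost}
C|I|\,\eta_m\big(\sigma_m^{-1}\osc_IY+\eps_m\big).
\end{equation}

Next, we express $D$ through local times. Let $\cU$ be the family of compact convex sets $U\subset\R^2$ with $0\in U$ and $1/b\le\diam U\le1$. Write $U_z=\{u:(u,z)\in U\}$, which is an interval. For $f$ with $M(f)<\infty$, define
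\begin{equation}\label{eq:Psi}
\Psi(f)=\sup_{U\in\cU}\,(\diam U)^{R-2}\int_{-1}^1\ell_f(0,U_z)\dd z.
\end{equation}
By \eqref{eq:ell} and \eqref{eq:stab},
\begin{equation}\label{eq:Psistab}
\Psi(f)\le CM(f),\qquad|\Psi(f)-\Psi(g)|\le C\big(M(f)+M(g)\big)\|f-g\|_\infty^{\delta/3}.
\end{equation}

\begin{lemma}\label{lem:D}
If $t\in(0,1)$ and $M(X_{m,t})=O(m)$ as $m\uparrow\infty$, then
\[
D(t)=\frac1\fa\limsup_{m\uparrow\infty}\frac{\Psi(X_{m,t})}{\eta_m}.
\]
\end{lemma}

\begin{proof}
The sets in the definition of $D(t)$ are those of the form $(t,Y(t))+b^{-m}U$ with $U\in\cU$ and $m$ large. With $X=X_{m,t}$, the occupation formula shows that such a set has $\mu$-measure
\[
b^{-m}\big|\{u:(u,X(u)/\eps_m)\in U\}\big|=b^{-m}\eps_m\int_{-1}^1\ell_X(\eps_mz,U_z)\dd z.
\]
By \eqref{eq:stab}, replacing $\eps_mz$ with $0$ changes the integral by $O(m\eps_m^{\delta/3})=o(1)$, uniformly in $U$. Now apply \eqref{eq:phi}.
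\end{proof}

\subsubsection{The regime $H>K$}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $H>K$]
Fix a sample path for which $M^*$ and $[B]$ are finite. By \eqref{eq:hol} and \eqref{eq:cost}, (A) holds with $C'=C[B]$. The function
\[
D^*(t)=\limsup_{m\uparrow\infty}\Psi(X_{m,t}),\qquad t\in\R,
\]
is Borel measurable, has period one, and is bounded by $CM^*$. By Lemma~\ref{lem:D}, it agrees with $D$ on $(0,1)$. From \eqref{eq:hol} and \eqref{eq:Psistab} we get $\Psi(X_{m,t})-\Psi(X_{m-1,bt})\to0$, so $D^*(t)=D^*(bt)$ for every $t$. Since $t\mapsto\{bt\}$ is ergodic for Lebesgue measure, (B) holds with $D_0=\int_0^1D^*(t)\dd t$. Thus $\nu(A)=\Lambda|A|$, where
\[
c/M^*\le\Lambda\le C[B].
\]
These bounds give the assertions on moments.

Finally, $B$ is H\"older continuous with an exponent larger than $\beta$. It is therefore a centered Gaussian element of a separable subspace of the $\beta$-H\"older space, and so $\Pp([B]<\eps)>0$ for all $\eps>0$. Hence the positive random variable $\Lambda$ takes arbitrarily small values with positive probability and cannot be constant.
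\end{proof}

\subsubsection{A coupling for $H\le K$}

Assume now that $H\le K$. We will use the following form of Kolmogorov's theorem. If $G$ is a continuous centered Gaussian process on $[-1,1]$ with $G(0)=0$, and $\gamma>0$, then
\begin{equation}\label{eq:kol}
\|G(u)-G(v)\|_2\le A|u-v|^\gamma\text{ for all }u,v\quad\Longrightarrow\quad\big\|\|G\|_\infty\big\|_p\le C_{p,\gamma}A.
\end{equation}
Put $w_j=\alpha^jb^{(j-m)H}/\sigma_m$, so that $\sum_{j=0}^mw_j^2=1$, and let $G_j$ be the $j$-th term of the series \eqref{eq:X}. Since $\|B(x)-B(x')\|_2\le C|x-x'|^H$, we have
\begin{equation}\label{eq:Gj}
\big\|\|G_j\|_\infty\big\|_p\le C_pw_j\quad(j\le m),\qquad\big\|\|G_j\|_\infty\big\|_p\le C_p\alpha^{j-m}w_m\quad(j>m).
\end{equation}
In particular,
\begin{equation}\label{eq:crude}
\big\|\|X_{m,t}\|_\infty\big\|_p\le C_p\sqrt{m+1}.
\end{equation}

For a large integer $N$, put $Q=\lceil(\log N)^2\rceil$ and
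\[
\cM_N=\{N,N+3Q,N+6Q,\dots\}\cap[N,2N].
\]
Then $\#\cM_N=N^{1-o(1)}$. We call $t\in[0,1]$ \emph{$N$-generic} if the points $0,t,bt,\dots,b^{2N}t$ have mutual distances at least $N^{-4}$ modulo one. Each pair of points violates this condition on a set of $t$ of measure $2N^{-4}$. So the set of times that are not $N$-generic has measure at most $CN^{-2}$. By the Borel--Cantelli lemma, almost every $t$ is $N$-generic for all large $N$; such $t$ will be called \emph{generic}.

\begin{lemma}\label{lem:couple}
Let $N$ be large and let $t$ be $N$-generic. On an extension of the probability space, there are independent standard fractional Brownian motions $W_m$, $m\in\cM_N$, on $[-1,1]$ such that, with probability at least $1-CN^{-2}$,
\[
\|X_{m,t}-W_m\|_\infty\le N^{-1/4}\quad\text{and}\quad|\Psi(X_{m,t})-\Psi(W_m)|\le1\qquad\text{for all }m\in\cM_N.
\]
\end{lemma}

\begin{proof}
We use the moving average representation \cite{MVN},
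\[
W(x)=\int_\R\Gamma(x,s)\,Z(\mathrm ds),\qquad\Gamma(x,s)=c\big((x-s)_+^{H-1/2}-(-s)_+^{H-1/2}\big),
\]
where $Z$ is a white noise. For $m\in\cM_N$ and $0\le j\le m-2Q$, put $x_j=\{b^jt\}$ and $h=b^{j-m}$. Then
\[
V_{j,m}(u):=h^{-H}\big(W(x_j+hu)-W(x_j)\big)=\int_\R\Gamma(u,s)\,Z_{j,m}(\mathrm ds),
\]
where $Z_{j,m}(A)=h^{-1/2}Z(x_j+hA)$ is again a white noise.

Let $S=\{s:b^{-Q}\le|s|\le b^Q\}$. The sets $x_j+b^{j-m}S$ are pairwise disjoint as $(j,m)$ varies. For equal $j$, this holds because the elements of $\cM_N$ are at least $3Q$ apart. For different $j$, it holds because each set lies within $b^{-Q}<N^{-4}/2$ of its center $x_j$. The restrictions of the $Z_{j,m}$ to $S$ are therefore independent. Outside $S$, we replace each $Z_{j,m}$ with a new independent white noise. Integrating $\Gamma(u,\cdot)$ against the modified noises gives independent fractional Brownian motions $W_{j,m}$.

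The difference $e=V_{j,m}-W_{j,m}$ satisfies, for $|u|\le1$,
\[
\|e(u)\|_2^2=2\int_{S^c}\Gamma(u,s)^2\dd s\le C\big(b^{-Q(2H\wedge1)}+b^{-Q(2-2H)}\big).
\]
It also satisfies $\|e(u)-e(v)\|_2\le2|u-v|^H$. Taking the geometric mean of these two bounds and using \eqref{eq:kol}, we get $\|\|e\|_\infty\|_p\le C_pb^{-cQ}$. Moreover, $[x_j-h,x_j+h]\subset(0,1)$, so the H\"older continuity of $\kappa$ gives
\[
\|G_j-w_jV_{j,m}\|_\infty\le Cw_jh^{\tau-H}|W(1)|\le Cb^{-2Q(\tau-H)}|W(1)|.
\]

For $m-2Q<j\le m$, we have $w_j\le CN^{-1/2}$. Indeed, $w_j=(m+1)^{-1/2}$ if $H=K$, and $w_j\le(\alpha b^H)^j$ if $H<K$. By \eqref{eq:Gj}, the terms with $j>m-2Q$ thus contribute at most $C_pQN^{-1/2}$ to $\|\|X_{m,t}\|_\infty\|_p$. For the same reason, $\vartheta_m^2:=\sum_{j\le m-2Q}w_j^2=1-O(Q/N)$. The processes
\[
W_m=\vartheta_m^{-1}\sum_{j\le m-2Q}w_jW_{j,m},\qquad m\in\cM_N,
\]
are independent standard fractional Brownian motions, and the preceding estimates give
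\begin{equation}\label{eq:couple}
\big\|\|X_{m,t}-W_m\|_\infty\big\|_p\le C_p\big(Nb^{-cQ}+QN^{-1/2}\big)\le C_pN^{-1/3}.
\end{equation}

In particular, for a generic time $t_0$, the process $X_{N,t_0}$ converges in law to $W|_{[-1,1]}$. The functional $M$ is lower semicontinuous on $C[-1,1]$, so Proposition~\ref{prop:M} shows that $M(W)$ has finite moments of all orders. Now \eqref{eq:Psistab}, \eqref{eq:couple}, and H\"older's inequality yield
\[
\|\Psi(X_{m,t})-\Psi(W_m)\|_p\le C_pN^{-\delta/9}.
\]
The lemma follows from Markov's inequality with large $p$ and a union bound over $m$.
\end{proof}

\subsubsection{The regimes $H\le K$}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $H\le K$]
We begin with (B). Let $\hh_H$ be the constant from Lemma~\ref{lem:const} and put $d=1/\hh_H$, so that
\begin{equation}\label{eq:tail}
\limsup_{x\uparrow\infty}x^{-1/H}\log\Pp(\Psi(W)>x)=-d^{-1/H}.
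\end{equation}
Fix a generic $t$. We claim that
\begin{equation}\label{eq:lil}
\limsup_{m\uparrow\infty}\frac{\Psi(X_{m,t})}{(\log m)^H}=d\qquad\text{$\Pp$-a.s.}
\end{equation}
For $d'>d$, Lemma~\ref{lem:couple} and \eqref{eq:tail} give
\[
\Pp\big(\Psi(X_{N,t})>d'(\log N)^H+1\big)\le N^{-(d'/d)^{1/H}+o(1)}+CN^{-2}.
\]
This is summable in $N$, which proves the upper bound in \eqref{eq:lil}.

For $0<d'<d$, choose $x_i\uparrow\infty$ along which the upper limit in \eqref{eq:tail} is attained, and let $N_i=\lfloor\exp((x_i/d')^{1/H})\rfloor$. Then
\[
\#\cM_{N_i}\cdot\Pp(\Psi(W)>x_i)\ge N_i^{1-(d'/d)^{1/H}-o(1)}\longrightarrow\infty.
\]
The processes $W_m$ in Lemma~\ref{lem:couple} are independent. Hence, with probability tending to one, some $m\in\cM_{N_i}$ satisfies
\[
\Psi(X_{m,t})\ge x_i-1=(d'+o(1))(\log m)^H.
\]
Almost surely, this happens for infinitely many $i$, and \eqref{eq:lil} follows.

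By Proposition~\ref{prop:M} and the Borel--Cantelli lemma, $M(X_{m,t})=O(m)$ almost surely. Lemma~\ref{lem:D} and Fubini's theorem now show that (B) holds almost surely with $D_0=d/\fa$.

We turn to (A). By the small ball estimate \eqref{eq:small}, there is a constant $\theta$ such that
\[
\Pp\big(\|W\|_\infty\le\theta(\log N)^{-H}\big)\ge N^{-1/2}\qquad\text{for all large $N$.}
\]
For $N$-generic $t$, Lemma~\ref{lem:couple} then gives
\begin{equation}\label{eq:nogood}
\Pp\big(\|X_{m,t}\|_\infty>2\theta(\log N)^{-H}\text{ for all }m\in\cM_N\big)\le(1-N^{-1/2})^{\#\cM_N}+CN^{-2}\le CN^{-2}.
\end{equation}
Call a $b$-adic interval $I$ of length $b^{-m}$, with $N\le m\le2N$, \emph{good} if $\osc_IY\le4\theta\sigma_m(\log N)^{-H}$. Call a $b$-adic interval of length $b^{-2N}$ \emph{residual} if it is not contained in a good interval. The event in \eqref{eq:nogood} occurs for every interior point $t$ of a residual interval. By Fubini's theorem, the residual intervals have expected total length at most $CN^{-2}$.

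Fix a $b$-adic interval $I_0$. For large $N$, it is the union of the maximal good intervals and the residual intervals that it contains. By \eqref{eq:cost}, the graph over these good intervals can be covered at total cost at most $C|I_0|$. The graph over all residual intervals can be covered at cost at most
\[
C(\log N)^H\sum_{I\text{ residual}}|I|\big(1+\|X_{2N,\min I}\|_\infty\big).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:crude}, the expectation of this expression is at most $C(\log N)^HN^{-1}N^{1/2}$. It therefore tends to zero almost surely along a subsequence. All covering squares have side at most $b^{-N}$, so $\nu(I_0)\le C|I_0|$ almost surely. This proves (A).

We conclude that $\Lambda=1/D_0=\fa\,\hh_H$, which gives (i) and (ii).
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

Let $H>K$. In this part of the proof, constants may depend on the sample path. Take $0<r<r'\le1$, a level $y$, and an interval $I\subset[0,1]$ of length $r'$. Divide $I$ into equal subintervals with lengths in $[r/2,r]$. If $Y$ comes within $r'$ of $y$ on one of them, then by \eqref{eq:hol} it stays within $C\max\{r',r^K\}$ of $y$ there. By \eqref{eq:lt}, the number of such subintervals is at most
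\[
Cr^{-1}\max\{r',r^K\}\,(r')^{1-K}.
\]
Over each of them, the part of the graph within height $r'$ of $y$ can be covered by $C\min\{r',r^K\}/r$ squares of side $r$. The product of these two bounds is $C(r'/r)^{2-K}$. Hence $\dim_{\rm A}\Graph(Y)\le2-K$. Equality holds by Theorem~\ref{thm:main}, because $\dim_{\rm A}\ge\dim_{\rm H}$.

The same count shows that $Y^{-1}(y)$ can be covered by $Cr^{K-1}$ intervals of length $r$, so its $(1-K)$-dimensional measure is finite. The measure $L(y,\cdot)$ is carried by $Y^{-1}(y)$. By \eqref{eq:lt} and the mass distribution principle, the $(1-K)$-dimensional measure of $Y^{-1}(y)$ is at least $L(y,[0,1])/\Xi$.

Now let $H\le K$. Fix a generic $t$ and an integer $n\ge2$. With positive probability, $(-1)^iW(i/n)>2$ for $i=1,\dots,n$. By Lemma~\ref{lem:couple}, there are almost surely infinitely many $m$ such that $(-1)^iX_{m,t}(i/n)>1$ for $i=1,\dots,n$. Since $\sigma_m\ge b^{-m}$, the graph then crosses the rectangle $(t,Y(t))+b^{-m}([0,1]\times[-1,1])$ vertically in each of $n-1$ adjacent strips of width $b^{-m}/n$. Covering this part of the graph requires at least $cn^2$ balls of radius $b^{-m}/n$. As $n$ is arbitrary, $\dim_{\rm A}\Graph(Y)=2$.\qed

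\appendix
\section{Appendix}

We use two known estimates for fractional Brownian motion. The first is the small ball bound of Monrad and Rootz\'en \cite{MR},
\begin{equation}\label{eq:small}
\Pp(\|W\|_\infty\le\eps)\ge\exp(-C\eps^{-1/H}),\qquad0<\eps\le1.
\end{equation}
The second is due to Chen, Li, Rosi\'nski, and Shao \cite[Theorem 2.1]{CLRS}:
\begin{equation}\label{eq:CLRS}
\lim_{x\uparrow\infty}x^{-1/H}\log\Pp\big(\ell_W(0,[0,1])\ge x\big)\ \text{ exists and lies in }(-\infty,0).
\end{equation}

\begin{lemma}\label{lem:bump}
There are centered random variables $\xi_{x,r}$ that satisfy \eqref{eq:b1} and \eqref{eq:b2}.
\end{lemma}

\begin{proof}
Use the harmonizable representation $W(z)=c\int(e^{iz\zeta}-1)|\zeta|^{-H-1/2}\widetilde Z(\mathrm d\zeta)$, where $\widetilde Z$ is a Hermitian complex white noise. For real $\phi\in C_c^\infty(\R)$, let $\widehat\phi(\zeta)=\int e^{-i\zeta z}\phi(z)\dd z$ and
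\[
\xi(\phi)=\frac1{2\pi c}\int\overline{\widehat\phi(\zeta)}\,|\zeta|^{H+1/2}\,\widetilde Z(\mathrm d\zeta).
\]
This random variable is real, and Fourier inversion gives $\E[\xi(\phi)W(z)]=\phi(z)-\phi(0)$.

On $[0,1]$, the function $g_{x,r}$ agrees with a sum $\phi$ of at most three translates of $\psi(\cdot/r)$. Put $\xi_{x,r}=\xi(\phi)$. Since $\phi(1)=\phi(0)$, we have $\E[\xi_{x,r}W(1)]=0$. So \eqref{eq:b1} holds on $[0,1]$, and by periodicity on $\R$. Moreover, $|\widehat\phi(\zeta)|\le3r|\widehat\psi(r\zeta)|$. For $r\le r'$, this gives
\[
|\E[\xi_{x,r}\xi_{x',r'}]|\le Crr'\int|\widehat\psi(r'\zeta)|\,|\zeta|^{1+2H}\dd\zeta\le C\,\frac r{r'}\,(r')^{-2H},
\]
which implies \eqref{eq:b2}.
\end{proof}

\begin{lemma}\label{lem:const}
Let $\Psi$ be defined by \eqref{eq:Psi} with $R=H$. There is a constant $\hh_H\in(0,\infty)$, not depending on $b$, such that
\[
\limsup_{x\uparrow\infty}x^{-1/H}\log\Pp(\Psi(W)>x)=-\hh_H^{1/H}.
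\]
Moreover, $\hh_{1/2}=\sqrt3/2$.
\end{lemma}

\begin{proof}
Taking $U=[0,1/2]^2$ for the lower bound, we have
\[
\tfrac12\,\ell_W(0,[0,\tfrac12])\le\Psi(W)\le2b^2\ell_W(0,[-1,1]).
\]
By \eqref{eq:CLRS}, scaling, and time reversal, the upper limit is finite and negative. Write $\Psi_b$ to indicate the dependence on $b$. Sorting the sets $U$ by their diameters and rescaling, we obtain
\[
\Psi_2(W)\le\Psi_b(W)\le\max_{0\le i<b}\Psi_2\big(2^{iH}W(2^{-i}\,\cdot)\big).
\]
By self-similarity, the upper limit does not depend on $b$.

Now let $H=1/2$. For $f\in C[-1,1]$ with $f(0)=0$, put $f^*(u)=\max_{[0,u]}f$ for $u\ge0$ and $f^*(u)=-\max_{[u,0]}f$ for $u<0$. By L\'evy's theorem, the random measures $\ell_W(0,\mathrm du)$ and $\mathrm dW^*(u)$ have the same law. Hence $\Psi(W)$ has the law of $F(W)$, where
\[
F(f)=\sup_{U\in\cU}(\diam U)^{-3/2}\int h_U\dd f^*
\]
and $h_U(u)$ is the length of the vertical section of $U$ at $u$. Each $h_U$ is unimodal and bounded by $1$. Integration by parts thus shows that $F$ is Lipschitz continuous for the supremum norm. It is also positively homogeneous, so Schilder's theorem gives
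\[
\lim_{x\uparrow\infty}x^{-2}\log\Pp(F(W)>x)=-\frac1{2v^2},\qquad v=\sup\Big\{F(f):\int_{-1}^1f'(u)^2\dd u\le1\Big\}.
\]
We have $(f^*)'\le|f'|$, with equality if $f$ increases away from $0$. Therefore
\[
v^2=\sup_{U\in\cU}(\diam U)^{-3}\int h_U(u)^2\dd u.
\]

By scaling, it suffices to consider sets with $\diam U=1$. Suppose that $h_U(u)>z$ and $h_U(u')>z$. Then one of the two diagonals that join the ends of these sections has height greater than $z$, and so $|u-u'|\le\sqrt{1-z^2}$. It follows that
\[
\int h_U(u)^2\dd u=\int_0^12z\,|\{h_U>z\}|\dd z\le\int_0^12z\sqrt{1-z^2}\dd z=\frac23,
\]
with equality for a disc. Thus $v^2=2/3$ and $\hh_{1/2}^2=3/4$.
\end{proof}

\end{document}
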